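\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\THcal}{\mathcal{TH}}
\newcommand{\Gbf}{\mathbf{G}}
\newcommand{\Hfrak}{\mathfrak{H}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\Ker}{\operatorname{Ker}}
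\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dev}{d_{\mathrm{ev}}}
\newcommand{\dodd}{d_{\mathrm{odd}}}
\newcommand{\eorb}{e_{\mathrm{orb}}}

\title{A short proof of the hyperelliptic Oort conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Lu and Zuo that for $g>7$ no
Shimura subvariety of positive dimension lies generically in the hyperelliptic
Torelli locus. The proof includes the case of Shimura curves. It rests on a
local fact: at a general point of such a subvariety, every non-zero tangent
vector has rank at least $g-1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-introduction}

Fix a level $N\geq 3$, and consider the Torelli map $j^\circ:\Mcal_g\to\Acal_g$
from the moduli space of smooth curves of genus $g$ to that of principally
polarized abelian varieties of dimension $g$, both taken with level-$N$
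structures. Write $\Tcal_g^\circ$ for its image and $\Tcal_g$ for the closure of
the image. A subvariety of $\Tcal_g$ which meets $\Tcal_g^\circ$ is said to be
contained generically in $\Tcal_g$. The background of this note is the
following problem.

\begin{conjecture}[Oort]\label{conj-oort}
If $g$ is large enough, then every Shimura subvariety of $\Acal_g$ contained
generically in $\Tcal_g$ is a point.
\end{conjecture}

Its history is surveyed by Moonen and Oort \cite{moonen-oort}. A proof for
$g\geq1000$ is proposed in a very recent preprint of J.~Chen \cite{jchen}.

Let $\Hcal_g\subset\Mcal_g$ be the locus of hyperelliptic curves. Its image
$\THcal_g^\circ=j^\circ(\Hcal_g)$ is open in its closure $\THcal_g$, and generic
containment in $\THcal_g$ is defined as above. Our aim is a simpler proof of the
main result of K.~Chen, Lu and Zuo \cite{chen-lu-zuo}:

\begin{theorem}[hyperelliptic Oort conjecture]\label{thm-main}
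If $g>7$, then no Shimura subvariety of $\Acal_g$ of positive dimension is
contained generically in $\THcal_g$.
\end{theorem}

Some bound on $g$ is needed. There are Shimura curves contained generically in
$\THcal_g$ for $g=3,4,5$, and there is such a Shimura surface for $g=3$; see
\cite[Remark 6.4]{frediani-pirola}. By the Andr\'e--Oort conjecture for
$\Acal_g$, proved by Tsimerman \cite{tsimerman}, the Zariski closure of a set of
CM points is a finite union of Shimura subvarieties. So the theorem has the
following known consequence.

\begin{corollary}
In each genus $g>7$, only finitely many isomorphism classes of smooth
hyperelliptic curves have a CM Jacobian.
\end{corollary}

The proof in \cite{chen-lu-zuo} is a reduction to Shimura curves. It uses the
Baily--Borel compactification, the affineness of $\THcal_g^\circ$, the
decomposable locus and Hecke translation. Another reduction is given by Moonen
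\cite{moonen}. Both end by quoting the theorem of Lu and Zuo on curves
\cite[Theorem E]{lu-zuo}, where most of the work lies. To deal with the flat part
of the Hodge bundle, Lu and Zuo prove that it has finite monodromy, and they
establish slope inequalities depending on the relative irregularity. The results
stated in the long preprint \cite{jchen} give Theorem \ref{thm-main} for $g>21$.

We use none of these results. The new point is that the flat part has rank at
most one, for an elementary local reason. Let $M$ be a Shimura subvariety
contained generically in $\THcal_g$. The proof has three steps.
\begin{enumerate}
\item[Step 1]
In the bounded model of the Siegel space, $M$ is locally a linear space $\pfrak$
of symmetric matrices. A computation with polynomials in one variable shows that
each non-zero $A\in\pfrak$ has rank at least $g-1$.

\item[Step 2]
The space $\pfrak$ is stable under $(A,A')\mapsto A\overline{A'}A$. With Step 1,
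a few lines of linear algebra give $\dim M\leq1$ as soon as $g\geq4$.

\item[Step 3]
If $M$ is a curve, Step 1 bounds the degree of its Hodge bundle from below. We
apply the orbifold Miyaoka--Yau inequality once, to the ruled surface carrying
the branch points, each with weight $2/3$. The two estimates are incompatible
for $g>7$.
\end{enumerate}

Several ideas are borrowed. Confronting the Arakelov equality with a Miyaoka--Yau
inequality and the Cornalba--Harris formula is the strategy of \cite{lu-zuo}.
Part (b) of the proof of Proposition \ref{prop-rank} is an explicit local form of
the proportionality of flat $1$-forms on a hyperelliptic family, as in
\cite[\S7]{lu-zuo}, and is related to Pirola's rigidity of hyperelliptic curves
in abelian varieties \cite{pirola}. Part (a) is the classical description, going
back to Sylvester, of the kernel of a Hankel matrix. Graph coordinates and
Langer's form of the Miyaoka--Yau inequality are also used in \cite[\S2]{jchen},
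and binary forms and differentials with constant periods enter there in the study
of ramification of the Torelli map. We have not found the conclusions of Steps 1
and 2 in the literature.

Section \ref{sec-preliminaries} recalls the standard facts that we need, and
Section \ref{sec-proof} carries out the three steps.

\subsection*{Convention and notations}
We work over $\Cbb$, with $g\geq2$. Replacing $N$ by $2N$ does not affect the
theorem, so we take $N$ even. We write $\wp:\Hfrak_g\to\Acal_g=\Gamma(N)\backslash
\Hfrak_g$ for the uniformization by the Siegel space. By the global and local
Torelli theorems, $j^\circ:\Hcal_g\to\THcal_g^\circ$ is an isomorphism
\cite{oort-steenbrink}. The space of polynomials in $x$ of degree at most $m$ is
denoted by $R_m$ and identified with $H^0(\Pbb^1,\mathcal{O}(m))$; in particular,
common zeros are counted on all of $\Pbb^1$.

\section{Preliminaries on Shimura varieties and hyperelliptic families}
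\label{sec-preliminaries}

A Shimura subvariety of $\Acal_g$ has the form $M=\wp(X^+)$, where
$(\Gbf,X;X^+)$ is a connected Shimura subdatum of the Siegel datum. Fix
$o\in X^+$, and let $H=H^{1,0}\oplus H^{0,1}$ be the first complex cohomology of
the abelian variety at $o$. Choose an orthonormal basis of $H^{1,0}$ and the
conjugate basis of $H^{0,1}$. The bounded model identifies $\Hfrak_g$ with the
set of symmetric $g\times g$ matrices $Z$ such that $1-\overline ZZ>0$. The point
$o$ becomes $0$, and the space of holomorphic $1$-forms at $Z$ is the graph
$$F_Z=\{v+Zv: v\in H^{1,0}\}\subset H.$$
The squared Hodge norm of $v+Zv$ is $|v|^2-|Zv|^2$.

Let $\pfrak=\gfrak^{-1,1}$ be the part of type $(-1,1)$ of
$\gfrak=\operatorname{Lie}\Gbf_\Cbb$ at $o$. Its elements kill $H^{0,1}$ and map
$H^{1,0}$ to $H^{0,1}$. Thus $\pfrak$ is a complex vector space of symmetric
matrices, and $\dim\pfrak=\dim M$.

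\begin{lemma}[linearity of Shimura subvarieties]\label{lem-linear}
Let $A,A'\in\pfrak$.

(1) For all small $t\in\Cbb$ we have $tA\in X^+$.

(2) The matrix $A\overline{A'}A$ belongs to $\pfrak$.

(3) If $\dim M=1$, then $\pfrak$ has a generator $A$ for which $\overline AA$ is an
orthogonal projector, and $X^+=\{tA:|t|<1\}$.
\end{lemma}

\begin{proof}
(1) The Borel embedding makes $X^+$ an open subset of the $\Gbf(\Cbb)$-orbit of
$F_0$, and $\exp(tA)F_0=F_{tA}$.

(2) As endomorphisms of $H$ we have $\overline{A'}\in\gfrak^{1,-1}$ and $A^2=0$.
Hence $2A\overline{A'}A=[[A,\overline{A'}],A]\in\gfrak^{-1,1}$.

(3) By (2), a generator satisfies $A\overline AA=cA$, so
$(\overline AA)^2=c\,\overline AA$. The matrix $\overline AA$ is Hermitian,
positive semi-definite and non-zero. So $c>0$, and we rescale $A$ to get $c=1$.
Now $X^+$ and $\{tA:|t|<1\}$ are connected closed complex submanifolds of
$\Hfrak_g$ with the same germ at $0$, so they coincide.
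\end{proof}

Suppose now that $\dim M=1$, and put
$U=(\Gamma(N)\cap\Gbf^{\mathrm{der}}(\Rbb)^+)\backslash X^+$. This is a smooth
algebraic curve whose universal cover is the disc $X^+$. Let $B$ be its smooth
compactification and $\Delta=B\setminus U$ the set of cusps, possibly empty.
Since $N\geq3$, the abelian scheme over $U$ extends to a semi-abelian scheme over
$B$ \cite[Exp.~IX, 4.7]{sga7}. Let $\lambda$ be the degree of its Hodge bundle,
and put
$$\ell=\deg(K_B+\Delta)=-e(U)>0,$$
where $e$ is the topological Euler characteristic.

\begin{lemma}[Arakelov equality, cf.~\cite{viehweg-zuo}]\label{lem-arakelov}
If $A$ generates $\pfrak$, then $2\lambda=\ell\cdot\rank A$.
\end{lemma}

\begin{proof}
Normalize $A$ as in Lemma \ref{lem-linear}(3), and let $r=\rank A$. On $X^+$ the
determinant of the Hodge bundle has a holomorphic frame of squared norm
$\det(1-|t|^2\overline AA)=(1-|t|^2)^r$. For the Poincar\'e metric, $dt$ has
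squared norm $(1-|t|^2)^2$ up to a constant. The two Chern forms are therefore in
the ratio $r:2$. Both metrics are good at the cusps, so the integrals of these
forms over $U$ are $\lambda$ and $\ell$ \cite[Theorems 1.4 and 3.1]{mumford}.
\end{proof}

Suppose moreover that the curve $M$ is contained generically in $\THcal_g$. Over
a dense open subset of $U$, the abelian scheme is then the Jacobian of a family
of smooth hyperelliptic curves. Because the Jacobian has semi-abelian reduction,
this family extends to a family of stable curves $S\to B$
\cite[Theorem 2.4]{deligne-mumford}. Its fibers over $U$ are of compact type. As
$N$ is even, the monodromy is trivial on the $2$-torsion of the Jacobian, hence
on the Weierstrass points. The branch points thus define a morphism
$B\to\overline{\Mcal}_{0,2g+2}$. In other words, we have a family of stable
pointed rational curves
$$\pi:Y\to B,\qquad\text{with disjoint sections }\Sigma_1,\dots,\Sigma_{2g+2}.$$

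At a node $p$ of a fiber, $Y$ has a local equation $uv=t^{m_p}$, where $t$ is a
parameter on $B$. The node divides the marked points into two groups, of sizes
$k_p$ and $2g+2-k_p$, with $2\leq k_p\leq g+1$. Put
$$\Sigma=\sum_i\Sigma_i,\qquad \psi=-\Sigma^2,\qquad
\dev=\sum_{k_p\text{ even}}m_p,\qquad \dodd=\sum_{k_p\text{ odd}}m_p.$$

\begin{lemma}[{Cornalba--Harris, \cite[\S4]{cornalba-harris}}]\label{lem-ch}
With this notation:

(1) if the node $p$ lies over $U$, then $k_p$ is odd and $m_p$ is even;

(2) $(2g+1)\psi=\sum_p k_p(2g+2-k_p)\,m_p$;

(3) $8\lambda=\psi-\dodd$.
\end{lemma}

\begin{proof}
(1) A fiber of $S$ is the stabilization of the admissible double cover of the
corresponding fiber of $Y$. A node with $k_p$ even has two preimages, which create
a cycle in the dual graph. This cannot happen in compact type. So over $U$ all
$k_p$ are odd, the admissible covers are already stable, and $Y$ is the quotient
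of $S$ by the hyperelliptic involution. At a node $zz'=t^m$ of a fiber of $S$,
the involution changes the signs of $z$ and $z'$, and the quotient is
$uv=t^{2m}$.

(2) This is \cite[Lemma 4.8]{cornalba-harris}.

(3) By \cite[Proposition 4.7]{cornalba-harris},
$$(8g+4)\lambda=g\,\xi_0+\sum_{i\geq1}2(i+1)(g-i)\,\xi_i
+\sum_{j\geq1}4j(g-j)\,\delta_j .$$
Here $\xi_i$ and $\delta_j$ are the degrees on $B$ of the boundary classes. In
terms of $d_k=\sum_{k_p=k}m_p$ they are $\xi_0=2d_2$, $\xi_i=d_{2i+2}$ for
$i\geq1$, and $\delta_j=\frac12d_{2j+1}$. Doubling the formula gives
$$8(2g+1)\lambda=\sum_k k(2g+2-k)\,d_k-(2g+1)\dodd,$$
and (3) follows from (2).
\end{proof}

The last ingredient is a general inequality for surfaces. We state the special
case of \cite[Theorem 0.1]{langer} that we need.

\begin{theorem}[orbifold Miyaoka--Yau inequality]\label{thm-my}
Let $V$ be a normal projective surface whose singular points all have the form
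$uv=t^m$. Let $D=\sum c_iD_i$ be a $\Qbb$-divisor with $0\leq c_i\leq1$, whose
support is a simple normal crossing divisor in the smooth locus. If a positive
multiple of $K_V+D$ is effective, then
$$(K_V+D)^2\leq3\,\eorb(V,D).$$
Here $\eorb(V,D)$ is the weighted Euler characteristic of $V$ in which a singular
point $uv=t^m$ has weight $1/m$, and a smooth point $z$ has weight
$\prod_{D_i\ni z}(1-c_i)$.
\end{theorem}

\section{Proof of the main result}\label{sec-proof}

We begin with Step 1. It concerns any straight line in the bounded model.

\begin{proposition}[rank of a hyperelliptic line]\label{prop-rank}
Let $A\neq0$ be a symmetric matrix such that $\wp(tA)\in\THcal_g^\circ$ for all
$t$ in a small disc $T$. Then $\dim\Ker A\leq1$.
\end{proposition}

\begin{proof}
After shrinking $T$, write the corresponding family of curves as
$$C_t:\quad y^2=\prod_{i=1}^{2g+2}\big(x-a_i(t)\big),$$
with $a_i$ holomorphic. Assume that $\dim\Ker A=s+1\geq2$. The fixed subspace
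$\Ker A\subset H^{1,0}$ lies in $F_{tA}$ for every $t$. A basis of it therefore
gives holomorphic forms with constant periods
$$P_j(x,t)\,\frac{dx}{y},\qquad 0\leq j\leq s,$$
where $P_j(\cdot,t)\in R_{g-1}$ depends holomorphically on $t$. Let
$W_t\subset R_{g-1}$ be the span of the $P_j(\cdot,t)$. We claim that:
\begin{enumerate}
\item[(a)] for each $t$, the map $\Phi_t=[P_0:\dots:P_s]$ extends to an embedding
$\Pbb^1\to\Pbb^s$;
\item[(b)] there is a meromorphic function $w$ on $\Pbb^1\times T$ such that
$\partial_t(P_j/y)=\partial_x(wP_j/y)$ for all $j$;
\item[(c)] over a smaller disc, the curves $C_t$ are all isomorphic.
\end{enumerate}
Claim (c) is absurd, since it puts uncountably many points $tA$ in one orbit of
$\mathrm{Sp}_{2g}(\Zbb)$. It remains to prove the claims.

(a) The derivative of the period map at $t$ is the map
$F_{tA}\to H/F_{tA}\simeq H^{0,1}$ sending $v+tAv$ to $Av$. Its kernel is exactly
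$\Ker A$. On the other hand, this derivative is the cup product with the
Kodaira--Spencer class. Pairing that class with the quadratic differentials
$P\,dx^2/y^2$ gives a linear form $\kappa_t$ on $R_{2g-2}$, and by Serre duality
\begin{equation}\label{eq-hankel}
W_t=\{P\in R_{g-1}:\ \kappa_t(P\,R_{g-1})=0\}.
\end{equation}
Let $q\in R_{g-1-m}$ define the base divisor of $W_t$, so that $W_t\subset qR_m$.
Choose $qr_1,qr_2\in W_t$ such that $r_1,r_2\in R_m$ have no common zero. The map
$$R_{g-1}\oplus R_{g-1}\to R_{g-1+m},\qquad (b_1,b_2)\mapsto r_1b_1+r_2b_2,$$
has kernel $(r_2,-r_1)R_{g-1-m}$, of dimension $g-m$. Its image has dimension
$g+m$, so it is surjective. Hence $\kappa_t$ vanishes on $qR_{g-1+m}$, and
\eqref{eq-hankel} gives $W_t=qR_m$. Thus $m=s\geq1$, and $\Phi_t$ is a Veronese
embedding.

(b) The form $\partial_t(P_j/y)\,dx$ on $C_t$ has at most double poles at the
Weierstrass points and no other pole. It is odd under the hyperelliptic
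involution. Its periods are derivatives of constants, so they vanish. It
therefore has an odd meromorphic primitive, with at most simple poles at the
Weierstrass points and no other pole. That is,
$$\partial_t(P_j/y)=\partial_x(Q_j/y)\qquad\text{with }Q_j(\cdot,t)\in R_{g+1}.$$
Multiplying by $y$ and comparing residues at $x=a_i$, we get
$$Q_j(a_i,t)=-a_i'(t)\,P_j(a_i,t),\qquad 1\leq i\leq 2g+2.$$
By interpolation, $Q_j$ is holomorphic in $t$. Moreover $P_0Q_j-P_jQ_0\in R_{2g}$
vanishes at the $2g+2$ points $a_i$, so it is zero. Take $w=Q_0/P_0$.

(c) The meromorphic map $\Phi=[P_0:\dots:P_s]$ on the surface $\Pbb^1\times T$ has
only isolated points of indeterminacy. Replacing $T$ by a smaller disc, possibly
with another center, we may assume that $\Phi$ is holomorphic. By (b) and the
Leibniz rule, each ratio $h=P_j/P_0$ satisfies $\partial_th=w\,\partial_xh$. This
says that
$$\partial_t\Phi=d\Phi_t(w\,\partial_x).$$
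Each $\Phi_t$ is an immersion by (a), so the vector field $w\,\partial_x$ is
holomorphic on all of $\Pbb^1\times T$. The flow of $\partial_t-w\,\partial_x$
thus identifies the fibers $\Pbb^1\times\{t\}$ by M\"obius transformations. Let
$\tilde x$ be a projective coordinate on the fibers which is constant along this
flow.

The form $(P_0/y)(dx+w\,dt)$ kills $\partial_t-w\,\partial_x$, so it equals
$\phi\,d\tilde x$ for some function $\phi$. It is closed by (b), so $\phi^2$ is a
rational function of $\tilde x$ independent of $t$. On each $C_t$, the function
$\phi$ is $1/y$ times a non-zero rational function of $x$. Hence $C_t$ has
function field $\Cbb(\tilde x,\phi)$, which does not depend on $t$.
\end{proof}

From now on, $M=\wp(X^+)$ is a Shimura subvariety contained generically in
$\THcal_g$, and $o$ is chosen over the open subset $M\cap\THcal_g^\circ$ of $M$.
Lemma \ref{lem-linear}(1) and Proposition \ref{prop-rank} give
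\begin{equation}\label{eq-rank}
\rank A\geq g-1\qquad\text{for every non-zero }A\in\pfrak .
\end{equation}

\begin{lemma}[dimension bound]\label{lem-dimension}
If $g\geq4$, then $\dim M\leq1$.
\end{lemma}

\begin{proof}
Assume that $\dim\pfrak\geq2$. Then the determinant vanishes at some non-zero
$A\in\pfrak$. For every non-zero $A'\in\pfrak$, \eqref{eq-rank} gives
$\dim\Ker(A\overline{A'}A)\leq3<g$. So the conjugate-linear endomorphism
$A'\mapsto A\overline{A'}A$ of $\pfrak$, provided by Lemma \ref{lem-linear}(2), is
injective, hence surjective. It follows that every element of $\pfrak$ kills the
line $\Ker A$, and defines a symmetric bilinear form on $\Cbb^g/\Ker A$. The
discriminant of this form also vanishes at some non-zero element of $\pfrak$.
That element has rank at most $g-2$, contrary to \eqref{eq-rank}.
\end{proof}

For Step 3 we use the family $\pi:Y\to B$ of Section \ref{sec-preliminaries}.

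\begin{lemma}[inequality on the ruled surface]\label{lem-ruled}
If $\dim M=1$, then
$$\frac89\,\psi-\dev-\frac74\,\dodd\ \leq\ \frac{4g-2}{3}\,\ell .$$
\end{lemma}

\begin{proof}
Let $V$ be obtained from $Y$ by minimally resolving the singular points lying over
$\Delta$. We keep the notation $\pi$ and $\Sigma$ on $V$, and put
$\omega=K_V-\pi^*K_B$. The fibers of $V$ are reduced trees of rational curves.
Take $D=\frac23\Sigma+\pi^*\Delta$, so that
$$K_V+D=\omega+\tfrac23\Sigma+\pi^*(K_B+\Delta).$$
For $i\neq j$, the class $\omega+\Sigma_i+\Sigma_j$ is effective: a section is given
by the relative differential with residues $1$ and $-1$ along $\Sigma_i$ and
$\Sigma_j$. Summing over the three pairs in $\{1,2,3\}$ shows that
$3\omega+2\Sigma$ is effective. Since $\ell>0$, a positive multiple of $K_V+D$ is
effective, and Theorem \ref{thm-my} applies.

The minimal resolution of $V$ is crepant, and it is a $\Pbb^1$-bundle blown up
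$\dev+\dodd$ times. So $\omega^2=-\dev-\dodd$. By adjunction,
$\omega\cdot\Sigma=-\Sigma^2=\psi$. The degree of $\omega+\frac23\Sigma$ on a fiber
is $c=\frac23(2g+2)-2=\frac{4g-2}3$. Therefore
$$(K_V+D)^2=\tfrac89\psi-\dev-\dodd+2c\ell .$$

In $\eorb(V,D)$, the points over $\Delta$ have weight $0$. Over $U$, the marked
points have weight $\frac13$. Each node $p$ over $U$ raises the Euler
characteristic of its fiber by one, and has weight $1/m_p$ instead of $1$. Hence
$$\eorb(V,D)=\Big(2-\tfrac23(2g+2)\Big)e(U)+\sum_{p\text{ over }U}\frac1{m_p}
\ \leq\ c\ell+\tfrac14\dodd .$$
The inequality uses Lemma \ref{lem-ch}(1): over $U$ each $k_p$ is odd and
$m_p\geq2$, so $1/m_p\leq m_p/4$. The lemma now follows from
$(K_V+D)^2\leq3\eorb(V,D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $g\geq8$ and assume that $\dim M>0$. By Lemma \ref{lem-dimension}, $M$ is a
curve. Lemma \ref{lem-arakelov} and \eqref{eq-rank} give
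$2\lambda\geq(g-1)\ell>0$. With Lemma \ref{lem-ch}(3) we obtain
$$\frac{4g-2}{3}\,\ell\ \leq\ \frac{2g-1}{6(g-1)}\cdot8\lambda
\ \leq\ \frac5{14}\cdot8\lambda\ =\ \frac5{14}(\psi-\dodd).$$
Insert this in Lemma \ref{lem-ruled} and multiply by $252$:
\begin{equation}\label{eq-upper}
134\,\psi\ \leq\ 252\,\dev+351\,\dodd .
\end{equation}
On the other hand, $k(2g+2-k)$ increases for $2\leq k\leq g+1$. So Lemma
\ref{lem-ch}(2) gives
\begin{equation}\label{eq-lower}
\psi\ \geq\ \frac{4g}{2g+1}\,\dev+\frac{6g-3}{2g+1}\,\dodd
\ \geq\ \frac{32}{17}\,\dev+\frac{45}{17}\,\dodd .
\end{equation}
Together, \eqref{eq-upper} and \eqref{eq-lower} say that
$$4288\,\dev+6030\,\dodd\ \leq\ 4284\,\dev+5967\,\dodd .$$
Hence $\dev=\dodd=0$. Lemma \ref{lem-ch} then gives $\psi=0$ and $\lambda=0$, which
contradicts $\lambda>0$.
\end{proof}

\begin{remark}[smaller genus]
The hypothesis $g\geq4$ in Lemma \ref{lem-dimension} is optimal, in view of the
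Shimura surface in $\THcal_3$ mentioned in the introduction. For a Shimura curve
contained generically in $\THcal_g$, \cite[Theorem 4.1]{jchen} asserts that
$\rank A\leq4$, and derives $g\leq21$. If that assertion is granted, then
\eqref{eq-rank} and Lemma \ref{lem-dimension} extend Theorem \ref{thm-main} to all
$g>5$, which would be optimal. We have not verified the assertion, and nothing
above depends on it.
\end{remark}

\end{document}
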